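\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0em}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\one{\mathbf{1}}
\newcommand{\li}[1]{\overline{#1}}

\title{The de Bruijn-Erd\H os problem for lines in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a hypergraph on $n$ vertices. The line generated by two vertices consists of these two and all vertices that lie in an edge together with both. Suppose that no line contains every vertex. We prove that the least possible number of lines is $(1+o(1))\min_{\ell}(2^\ell+\ell n^{1/\ell})$, which has order $(\log_2 n)^{1/4}\,2^{\sqrt{\log_2 n}}$. Thus a construction of Chen and Chv\'atal from 2008 is asymptotically optimal. The previous lower bound was $(2-o(1))\log_2 n$. When lines have at most $k$ vertices, we determine the logarithm of the minimum up to a constant factor, for every $k$.
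\end{abstract}

\section{Introduction}

In a linear space, two points determine exactly one line. The theorem of de Bruijn and Erd\H os~\cite{dBE} says that a linear space on $n$ points has at least $n$ lines, unless one line contains all the points. Chen and Chv\'atal~\cite{CC} asked whether the same holds in metric spaces, and observed that lines can be defined in any hypergraph. Both settings have been studied since. For example,~\cite{ACHKS} proves a lower bound of order $\sqrt n$ for metric spaces, and~\cite{BBC} finds classes of hypergraphs in which the bound $n$ survives (see~\cite{Ch} for a survey).

Here we solve the problem for general hypergraphs asymptotically. All logarithms are to base $2$.

\begin{definition}
Let $H$ be a hypergraph with vertex set $V$. The line generated by distinct $x,y\in V$ is
$$\li{xy}=\{x,y\}\cup\{z\in V: \text{some edge of $H$ contains $x$, $y$ and $z$}\}.$$
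A line is universal if it equals $V$, and proper otherwise. For $2\le k<n$, let $f(n,k)$ be the least number of distinct lines in an $n$-vertex hypergraph all of whose lines have size at most $k$. Put $f(n)=f(n,n-1)$.
\end{definition}

So $f(n)$ is the minimum over hypergraphs with no universal line. Only the triples contained in edges matter, and we may assume that $H$ is $3$-uniform. If $H$ is a linear space, then its lines are its edges. In general, two lines can share many vertices, and $f(n)$ is far smaller than $n$.

This is shown by the following construction from~\cite{CC}. Let $\ell\ge2$, let $P$ be a nonempty subset of the grid $[a]^\ell$, and add a set $Z=\{z_1,\ldots,z_\ell\}$ of new vertices. The edges are the triples inside $P$, the triples inside $Z$, and the triples $\{x,y,z_i\}$ with $x,y\in P$ and $x_i=y_i$ (see Figure~\ref{grid}). For distinct $x,y\in P$ and $i\ne j$,
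\begin{equation}\label{gridlines}
\li{xy}=P\cup\{z_i:x_i=y_i\},\qquad \li{xz_i}=\{z_i\}\cup\{w\in P:w_i=x_i\},\qquad \li{z_iz_j}=Z.
\end{equation}
These lines are proper, and there are at most $(2^\ell-1)+\ell a+1=2^\ell+\ell a$ of them.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\foreach \i in {1,2,3,4}{
  \draw (1,\i)--(4,\i);
  \draw (\i,1)--(\i,4);
  \draw[dashed] (-0.5,2.5)--(1,\i);
  \draw[dashed] (2.5,5.3)--(\i,4);
  \foreach \j in {1,2,3,4}{\draw[fill=black] (\i,\j) circle (0.05);}
}
\draw[fill=black] (2.5,5.3) circle (0.05) node[above] {$z_1$};
\draw[fill=black] (-0.5,2.5) circle (0.05) node[left] {$z_2$};
\node at (4.7,2.5) {$P$};
\end{tikzpicture}
\end{center}
\caption{The lines joining $P$ to $Z$ when $\ell=2$ and $a=4$.}\label{grid}
\end{figure}

Chen and Chv\'atal deduced that $f(n)\le 2^{O(\sqrt{\log n})}$, and they proved that $f(n)\ge\log n$. Aboulker, Bondy, Chen, Chiniforooshan, Chv\'atal and Miao~\cite{ABC} raised the lower bound to $(2-o(1))\log n$. We know of no later improvement. Our main result closes this gap.

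\begin{theorem}\label{main}
Let $\varphi(n)$ be the minimum of $2^\ell+\ell n^{1/\ell}$ over positive integers $\ell$. Then
$$f(n)=\left(1+O\left(\frac{\log\log n}{\sqrt{\log n}}\right)\right)\varphi(n).$$
In particular, if $\theta$ is the distance from $\sqrt{\log n}+\frac14\log\log n$ to the nearest integer, then
$$f(n)=\left(2^{\theta}+2^{-\theta}+o(1)\right)(\log n)^{1/4}\,2^{\sqrt{\log n}}.$$
\end{theorem}

The way we count has a parallel in the paper of Chakravarty and Mubayi~\cite{CM} on $s$-covers. These are partial linear spaces in which any $s$ points include two on a line. Chakravarty and Mubayi note that the uncovered pairs form a $K_s$-free graph, so Tur\'an's theorem applies. They combine this with setting aside the lines through one chosen point and counting the remaining lines separately.

Our proof has two similar steps, with lines in the role of points. Setting aside the lines generated at one vertex gives the term $2^\ell$. Among the remaining lines we meet a $K_{\ell+1}$-free graph of uncovered pairs, and the clique version of Tur\'an's theorem gives the term $\ell n^{1/\ell}$. What ties the cliques of this graph to the vertices of $H$ is an interpolation argument, which by itself already gives the order of magnitude of $f(n)$.

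The hypothesis of Theorem~\ref{main} can also be relaxed in the manner of~\cite{CM}.

\begin{corollary}\label{turan}
Fix $s\ge2$. Let $H$ be an $n$-vertex hypergraph in which any $s$ vertices include two that generate a proper line. Then $H$ has at least $2^{(1-o(1))\sqrt{(\log n)/(s-1)}}$ lines.
\end{corollary}

For shorter lines, counting pairs gives $f(n,k)\ge n(n-1)/(k(k-1))$. Our second theorem shows that this is far from the truth when $k=n^{1-o(1)}$.

\begin{theorem}\label{allk}
There are absolute constants $c,C>0$ such that for $n$ large and all $2\le k<n$,
$$c\sqrt{\log n\cdot\log(2n/k)}\le \log f(n,k)\le C\sqrt{\log n\cdot\log(2n/k)}.$$
\end{theorem}

We do not know the best constants in Theorem~\ref{allk}, or in Corollary~\ref{turan} for $s\ge3$. Our results do not address the question of Chen and Chv\'atal for metric spaces.

\section{Proof of Theorem~\ref{main}}

We first prove an inequality that holds for every $n$ and allows universal lines. It locates the right value of $\ell$, after which a finer count gives Theorem~\ref{main}.

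\begin{theorem}\label{explicit}
Let $H$ be a hypergraph with $m$ proper lines. Suppose that for each vertex $x$, at most $d$ of them have the form $\li{xy}$, and put $\ell=\lfloor\log(d+1)\rfloor$. If every two vertices of a set $X$ generate a proper line, then
$$|X|\le\sum_{i=0}^{\ell}\binom mi .$$
\end{theorem}

\subsection{Notation and Lemmas}
Let $V=[n]$, let $\cL$ be the set of proper lines, and let $m=|\cL|$. We adopt the convention $\li{xx}=V$. Then for all $x,y,z\in V$, distinct or not,
\begin{equation}\label{sym}
z\in\li{xy}\iff y\in\li{xz}\iff x\in\li{yz}.
\end{equation}
The \emph{pencil} of $x$ is $N(x)=\{\li{xy}:y\in V\}\setminus\{V\}$, and $d(x)=|N(x)|$. Note that a line can contain $x$ without belonging to $N(x)$. We write $\one_L\in\mathbb R^V$ for the indicator function of a set $L$, and we multiply functions pointwise.

We use two classical results. The first is Zykov's extension~\cite{Zy} of Tur\'an's theorem, and the second is a special case of the Kruskal-Katona theorem~\cite{Ka,Kr}.
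\begin{itemize}
\item[(Z)] For $0\le i\le\ell$, a $K_{\ell+1}$-free graph on $p$ vertices has at most $\binom{\ell}{i}(p/\ell)^i$ cliques of size $i$.
\item[(K)] Let $0\le i\le \ell\le p$ be integers. If a family has at least $\binom p\ell$ members of size $\ell$, then at least $\binom pi$ sets of size $i$ are contained in these members.
\end{itemize}

Our first lemma is a standard fact about interpolation on subsets of the cube (see~\cite{ARS}). We include its proof. For $S,L\subset V$, put $\chi_S(L)=1$ if $S\subset L$ and $\chi_S(L)=0$ otherwise. Order the subsets of $V$ by the value of $\sum_{z\in S}2^z$. For a family $\cG$ of subsets of $V$, let $\cD(\cG)$ consist of those $S$ for which $\chi_S$, as a function on $\cG$, is not a linear combination of the $\chi_R$ with $R<S$.

\begin{lemma}\label{interp}
The following hold for every family $\cG$ of subsets of $V$.
\begin{enumerate}
\item The functions $\chi_S$ with $S\in\cD(\cG)$ form a basis of $\mathbb R^{\cG}$. In particular, $|\cD(\cG)|=|\cG|$.
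\item $\cD(\cG)$ is closed under taking subsets. In particular, $2^{|S|}\le|\cG|$ for all $S\in\cD(\cG)$.
\item If $\cG'\subset\cG$, then $\cD(\cG')\subset\cD(\cG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The matrix $(\chi_S(L))_{S,L\in\cG}$ is triangular with ones on the diagonal, so the functions $\chi_S$ span $\mathbb R^{\cG}$. Discarding each one that depends on earlier ones leaves a basis.

2. Suppose that $\chi_S=\sum_{R<S}c_R\chi_R$ on $\cG$, and let $z\notin S$. Multiplying by $\chi_{\{z\}}$ gives $\chi_{S\cup\{z\}}=\sum_{R<S}c_R\chi_{R\cup\{z\}}$. Since $R\cup\{z\}<S\cup\{z\}$ whenever $R<S$, we get $S\cup\{z\}\notin\cD(\cG)$.

3. A linear relation that holds on $\cG$ also holds on $\cG'$.
\end{proof}

For $z\in V$, let $A_z\subset\mathbb R^V$ be the space of functions whose value at $y$ depends only on the set $\li{zy}$. For $S\subset V$, let
$$W_S=\operatorname{span}\Big\{\prod_{z\in S}\one_{\li{xz}}\ :\ x\in V\Big\}.$$
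Finally, let $e_x$ be the indicator function of $\{y:\li{xy}=V\}$. If there is no universal line, then $e_x=\one_{\{x\}}$.

\begin{lemma}\label{spaces}
The following hold for all $x,z\in V$.
\begin{enumerate}
\item $A_z$ has dimension at most $m+1$, is closed under multiplication, and contains $\one_L$ for every $L\in N(z)$.
\item $e_x$ lies in the sum of the spaces $W_S$ with $S\in\cD(\cL\cup\{V\})$ and $2^{|S|}\le d(x)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. As $y$ varies, $\li{zy}$ takes $d(z)+1\le m+1$ values, which gives the dimension. Closure under multiplication is clear. If $L=\li{zw}$, then by (\ref{sym}) we have $y\in L$ exactly when $w\in\li{zy}$. Hence $\one_L\in A_z$.

2. Let $\cG=N(x)\cup\{V\}$. By Lemma~\ref{interp}.1, there are real numbers $c_S$ such that $\sum_{S\in\cD(\cG)}c_S\chi_S$ equals $1$ at $V$ and $0$ at every member of $N(x)$. For each $y\in V$ we have $\li{xy}\in\cG$. Evaluating there and using (\ref{sym}), we get
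$$e_x(y)=\sum_{S\in\cD(\cG)}c_S\prod_{z\in S}\one_{\li{xy}}(z)=\sum_{S\in\cD(\cG)}c_S\prod_{z\in S}\one_{\li{xz}}(y).$$
By Lemma~\ref{interp}.2 and Lemma~\ref{interp}.3, every $S$ in this sum has the two stated properties.
\end{proof}

The last lemma is numerical. Set
$$r=\sqrt{\log n}\qquad\hbox{and}\qquad M=\sqrt r\,2^r.$$

\begin{lemma}\label{numbers}
The following hold as $n\to\infty$.
\begin{enumerate}
\item If $2^\ell+\ell n^{1/\ell}=O(M)$, then $r/2\le\ell\le2r$ for $n$ large, and both $2^\ell$ and $\ell n^{1/\ell}$ are $\Theta(M)$.
\item $\varphi(n)=(2^\theta+2^{-\theta}+o(1))M$, where $\theta$ is as in Theorem~\ref{main}.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $n^{1/\ell}=2^{r^2/\ell}$ and
\begin{equation}\label{square}
\frac{r^2}{\ell}=2r-\ell+\frac{(\ell-r)^2}{\ell}.
\end{equation}

1. Taking logarithms shows that $\ell\le2r$ and $r^2/\ell\le2r$ for $n$ large. By (\ref{square}), the product of $2^\ell$ and $\ell n^{1/\ell}$ is at least $\ell\,4^r\ge M^2/2$. Both factors are $O(M)$, so both are $\Theta(M)$.

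2. Write $\ell=r+\frac12\log r+\gamma$. If $\gamma$ is bounded, then (\ref{square}) gives
$$2^\ell+\ell n^{1/\ell}=(2^\gamma+2^{-\gamma}+o(1))M.$$
Hence $\varphi(n)=O(M)$. By part 1, $\gamma$ is bounded for the minimizing $\ell$. The least value of $|\gamma|$ over integers $\ell$ is $\theta$.
\end{proof}

{\bf Proof of Theorem~\ref{explicit}.}
The matrix $(e_x(y))_{x,y\in X}$ is the identity, so the functions $e_x$ with $x\in X$ are linearly independent. By Lemma~\ref{spaces}.2, each is a linear combination of products of at most $\ell$ functions $\one_L$ with $L\in\cL\cup\{V\}$. Repeated factors and factors $\one_V$ can be deleted, so there are at most $\sum_{i=0}^\ell\binom mi$ such products. \qed
\bigskip

{\bf Proof of Lower Bound for Theorem~\ref{main}.}
Let $n$ be large and let $H$ have no universal line. By Lemma~\ref{numbers}.2, we may assume that $m\le\varphi(n)=O(M)$. Choose a vertex $v$ for which $d:=d(v)$ is largest, and put $\ell=\lfloor\log(d+1)\rfloor$. Then $1\le\ell\le m$, and Theorem~\ref{explicit} gives $n\le(em/\ell)^\ell$. Therefore
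$$2^\ell+\ell n^{1/\ell}\le m+1+em=O(M).$$
By Lemma~\ref{numbers}.1, we have $\ell=\Theta(r)$, and $m$, $2^\ell$ and $\ell n^{1/\ell}$ are all $\Theta(M)$. Set
$$a=\max\left\{\frac{m-d}{\ell},\ \frac{n^{1/\ell}}2\right\}.$$
Then for some absolute constant $C_1$,
\begin{equation}\label{sizes}
m+1\le C_12^\ell,\qquad m+1\le C_1\ell a,\qquad \ell^4/a=o(1).
\end{equation}

Let $\cD=\cD(\cL\cup\{V\})$, so that $|\cD|=m+1$. The functions $e_x$ span $\mathbb R^V$, and so Lemma~\ref{spaces}.2 gives
\begin{equation}\label{total}
n\le\sum_{S\in\cD,\ |S|\le\ell}\dim W_S .
\end{equation}
We will show that this sum is at most $\ell^{O(1)}a^\ell$.

\begin{claim}\label{dimension}
If $|S|\le\ell$, then $\dim W_S=O(\ell^2)\,a^\ell(\ell/a)^{\ell-|S|}$.
\end{claim}

\begin{proof}
We set aside the pencil of $v$ and put
$$\cR=\Big(\bigcup_{z\in S}N(z)\Big)\setminus N(v).$$
Then $|\cR|\le m-d\le\ell a$. Call a pair of lines of $\cR$ \emph{covered} if both belong to $N(z)$ for some $z\in S$. Let $G$ be the graph on $\cR$ whose edges are the uncovered pairs. Since $|S|\le\ell$, any $\ell+1$ lines of $\cR$ include a covered pair, and so $G$ is $K_{\ell+1}$-free. By (Z), the number of cliques of size $i$ in $G$ is at most
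\begin{equation}\label{cliques}
\binom\ell i a^i\le a^\ell\left(\frac\ell a\right)^{\ell-i}.
\end{equation}

For $0\le h\le\ell$, let $T_h$ be the span of the products $\prod_{L\in\mathcal F}\one_L$ with $\mathcal F\subset\cR$ and $|\mathcal F|\le h$. Let $T_{-1}=\{0\}$. Given such a family $\mathcal F$, go through the vertices $z\in S$ in turn. Whenever $N(z)$ contains at least two of the remaining members of $\mathcal F$, remove all the members that it contains. Let $J$ be the set of vertices at which a removal took place, and let $j=|J|$.

The members left at the end form a clique of $G$, whose size $i$ satisfies $i+2j\le h$. By Lemma~\ref{spaces}.1, the product of the indicators removed at $z$ lies in $A_z$. Hence, once $J$ and the clique are fixed, $\prod_{L\in\mathcal F}\one_L$ lies in a fixed space of dimension at most $(m+1)^j$. There are at most $\ell^j$ choices for $J$. Using (\ref{sizes}) and (\ref{cliques}), and writing $u=\ell-i-2j$, we obtain
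\begin{align*}
\dim T_h
&\le\sum_{i+2j\le h}a^\ell\left(\frac\ell a\right)^{\ell-i}(C_1\ell^2a)^j\\
&\le a^\ell\sum_{u\ge\ell-h}\left(\frac\ell a\right)^{u}\ \sum_{j\ge0}\left(\frac{C_1\ell^4}{a}\right)^j\\
&\le 2a^\ell\left(\frac\ell a\right)^{\ell-h}.
\end{align*}

Now take a product $\prod_{z\in S}\one_{\li{xz}}$ and delete the factors $\one_V$. Every remaining line is in $\cR$ or in $N(v)$. If none is in $N(v)$, then the product lies in $T_{|S|}$. Otherwise, it is a member of $A_v$ times a member of $T_{|S|-1}$. Consequently,
$$\dim W_S\le\dim T_{|S|}+(m+1)\dim T_{|S|-1}\le2(1+C_1\ell^2)\,a^\ell\left(\frac\ell a\right)^{\ell-|S|},$$
as required.
\end{proof}

\begin{claim}\label{few}
$\cD$ has at most $\ell^{O(1)}$ members of size $\ell$.
\end{claim}

\begin{proof}
Fix a positive integer $t$ with $2^{t-1}>C_1$. We have $t\le\ell$ for $n$ large. Suppose that $\cD$ has at least $\binom{\ell+t}{\ell}$ members of size $\ell$. Since $\cD$ is closed under taking subsets, (K) and (\ref{sizes}) give
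$$m+1=|\cD|\ge\sum_{i=0}^\ell\binom{\ell+t}{i}\ge2^{\ell+t-1}>m+1,$$
a contradiction. So there are fewer than $\binom{\ell+t}{\ell}\le(2\ell)^t$ such members.
\end{proof}

By Claims~\ref{dimension} and~\ref{few}, the sets of size $\ell$ contribute at most $\ell^{O(1)}a^\ell$ to (\ref{total}). By Claim~\ref{dimension} and (\ref{sizes}), the smaller sets contribute at most
$$(m+1)\cdot O(\ell^3)\,a^{\ell-1}=O(\ell^4)\,a^\ell.$$
Hence $n\le\ell^{O(1)}a^\ell$, which means that
$$a\ge\left(1-O\left(\frac{\log\ell}{\ell}\right)\right)n^{1/\ell}.$$
For $n$ large this exceeds $n^{1/\ell}/2$, so $a=(m-d)/\ell$. Since $d\ge2^\ell-1$ and $\ell=\Theta(r)$,
$$m=d+\ell a\ge\left(1-O\left(\frac{\log r}{r}\right)\right)\left(2^\ell+\ell n^{1/\ell}\right)\ge\left(1-O\left(\frac{\log r}{r}\right)\right)\varphi(n).$$
This is the lower bound in Theorem~\ref{main}. \qed
\bigskip

{\bf Proof of Tightness for Theorem~\ref{main}.}
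Let $\ell$ attain the minimum in $\varphi(n)$. By Lemma~\ref{numbers}, $2\le\ell\le2r$ for $n$ large. Use the construction of Chen and Chv\'atal with $a=\lceil n^{1/\ell}\rceil$ and any $P\subset[a]^\ell$ of size $n-\ell$. In (\ref{gridlines}), a line of the first or second kind misses a vertex of $Z$, and the line $Z$ misses $P$. So no line is universal, and
$$f(n)\le2^\ell+\ell a\le\varphi(n)+2r.$$
This completes the proof of the first formula in Theorem~\ref{main}. The second follows from Lemma~\ref{numbers}.2. \qed
\bigskip

{\bf Proof of Corollary~\ref{turan}.}
Let $R=(m+1)^{\log(m+1)}$. Call $Y\subset V$ \emph{$s$-good} if any $s$ vertices of $Y$ include two that generate a proper line. By Theorem~\ref{explicit} with $d=m$, a $2$-good set has size at most $R$. We show by induction on $s$ that an $s$-good set has size at most $(2R)^{s-1}$.

Let $s\ge3$, let $Y$ be $s$-good, and let $X$ be a maximal $2$-good subset of $Y$. For $x\in X$, the set $Y_x=\{y\in Y\setminus\{x\}:\li{xy}=V\}$ is $(s-1)$-good. By maximality, these sets cover $Y\setminus X$. Hence $|Y|\le R(1+(2R)^{s-2})\le(2R)^{s-1}$. Taking $Y=V$ gives
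$$\log n\le(s-1)\left(1+\log^2(m+1)\right),$$
and the corollary follows. \qed

\section{Proof of Theorem~\ref{allk}}

Throughout this section, $t=n/k$ and $u=\sqrt{\log n\cdot\log(2t)}$. Note that $2<2t\le n$.
\bigskip

{\bf Proof of Lower Bound for Theorem~\ref{allk}.}
If $t<2$, then $u\le\sqrt{2\log n}$, and the bound follows from Theorem~\ref{main} because $f(n,k)\ge f(n)$. So assume that $t\ge2$, and let $H$ have $m$ lines, all of size at most $k$.

As in~\cite{CM}, we use induction and the pencil of a vertex of small degree. The recursion also resembles the halving argument of Yannakakis~\cite{Ya}. For $X\subset V$, let $\cL(X)$ be the set of lines generated by pairs of distinct vertices of $X$.

\begin{claim}\label{split}
If $j\ge0$ is an integer and $|\cL(X)|<t^j$, then $|X|\le(m+1)^j$.
\end{claim}

\begin{proof}
If $j=0$, then $\cL(X)$ is empty and $|X|\le1$. Let $j\ge1$. Every line has at most $n/t$ vertices, so some $z\in V$ lies on fewer than $t^{j-1}$ members of $\cL(X)$. Divide $X$ into at most $m+1$ classes according to the set $\li{zx}$.

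If $x$ and $y$ are distinct vertices of the same class $X'$, then $y\in\li{zy}=\li{zx}$, and so $z\in\li{xy}$ by (\ref{sym}). Thus every member of $\cL(X')$ contains $z$, and $|\cL(X')|<t^{j-1}$. By induction, each class has size at most $(m+1)^{j-1}$.
\end{proof}

The lines cover $V$, so $m\ge t$. Apply Claim~\ref{split} with $X=V$ and
$$j=\left\lfloor\frac{\log m}{\log t}\right\rfloor+1\le\frac{2\log m}{\log t}.$$
We get $\log n\cdot\log t\le2\log^2(m+1)$. Since $\log(2t)\le2\log t$, it follows that $\log(m+1)\ge u/2$. \qed
\bigskip

{\bf Proof of Upper Bound for Theorem~\ref{allk}.}
If $k<\sqrt n$, then $\log n=O(u)$. The hypergraph with no edges has $\binom n2$ lines of size two, which suffices.

So assume that $k\ge\sqrt n$. We modify the construction of Chen and Chv\'atal by replacing the grid with a Reed-Solomon code~\cite{RS}. Set
$$\ell=\left\lceil\sqrt{\frac{\log n}{\log(2t)}}\,\right\rceil+1\qquad\hbox{and}\qquad g=2\ell\lceil t\rceil .$$
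Then $\ell\ge2$, and $g\le n$ for $n$ large. Partition $V$ into sets $P_1,\ldots,P_g$, each of size at most $\lceil n/g\rceil\le2n/g\le k/\ell$. Let $q$ be the least power of $2$ with $q\ge\max\{g,n^{1/\ell}\}$, and choose distinct $\xi_1,\ldots,\xi_g\in\mathbb F_q$. Since $q^\ell\ge n$, we can assign to the vertices $x$ distinct polynomials $p_x$ over $\mathbb F_q$ of degree less than $\ell$.

The edges are the triples inside a part, and the triples $\{x,x',y\}$ with $x,x'\in P_i$, $y\in P_j$, $i\ne j$ and $p_x(\xi_j)=p_{x'}(\xi_j)$. There are two kinds of lines.

If $x,x'\in P_i$ are distinct, then $\li{xx'}$ is the union of $P_i$ and the parts $P_j$ for which $\xi_j$ is a root of $p_x-p_{x'}$. This is a union of at most $\ell$ parts, so it has size at most $k$. The number of such lines is at most $(eg/\ell)^\ell\le(4et)^\ell$.

If $x\in P_i$ and $y\in P_j$ with $i\ne j$, then
$$\li{xy}=\{x'\in P_i:p_{x'}(\xi_j)=p_x(\xi_j)\}\cup\{y'\in P_j:p_{y'}(\xi_i)=p_y(\xi_i)\}.$$
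This line has size at most $2k/\ell\le k$. It is determined by $i$, $j$ and two elements of $\mathbb F_q$, so there are at most $g^2q^2$ such lines.

Hence $f(n,k)\le(4et)^\ell+g^2q^2$. We have $\ell\log(2t)\le3u$ and $(\log n)/\ell\le u$, and so $\log g$ and $\log q$ are both $O(u)$. Therefore $\log f(n,k)=O(u)$. \qed

\end{document}
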